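\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Pt}{\mathcal{P}}

\title[Steady states of the degenerately damped Lorenz system]
{An elementary approach to steady states of the degenerately damped
stochastic Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of F\"oldes, Glatt-Holtz and Herzog
on invariant probability measures for the randomly forced Lorenz '63
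model whose vertical temperature variable is undamped or linearly
unstable. In the undamped case, existence follows from a Lyapunov
function given by a single formula on all of $\RR^3$, and uniqueness from
the synchronization of two solutions that share their first coordinate.
In the unstable case, an exponential supermartingale shows that compact
sets can be avoided forever. No gluing of local Lyapunov functions and no
hypoellipticity is needed.

\medskip
\noindent{\scriptsize {\bf Keywords:} Lorenz '63 System, Invariant
Measures, Degenerate Damping, Lyapunov Functions, Asymptotic Coupling.
\quad {\bf MSC2020:} 37H30, 37A25, 60H10.}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns statistically steady states of the system
\begin{equation}\label{eq:lor}
\begin{aligned}
dx&=\sigma(y-x)\,dt+\sqrt{2\gamma_1}\,dB_1,\\
dy&=[x(\rho-z)-y]\,dt+\sqrt{2\gamma_2}\,dB_2,\\
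dz&=[xy-\beta z]\,dt+\sqrt{2\gamma_3}\,dB_3,
\end{aligned}
\end{equation}
driven by a standard Brownian motion $B=(B_1,B_2,B_3)$. Throughout,
$\sigma>0$, $\rho\ge0$, $\gamma_i\ge0$ and
$\gamma:=\gamma_1+\gamma_2+\gamma_3>0$. We are interested in $\beta\le0$,
where nothing damps $z$ directly and a steady state can exist only if the
nonlinearity carries energy from $z$ to the other two variables.

\subsection*{Previous Literature}
The drift in \eqref{eq:lor} is Lorenz's model of convection \cite{Lor}.
For $\beta>0$ an energy estimate yields an invariant probability measure,
although its uniqueness can be delicate \cite{CZH}. The range $\beta\le0$
was studied by F\"oldes, Glatt-Holtz and Herzog \cite{FGH}, whose main
theorem we reprove. For existence, they divide phase space into three
regions by a scaling analysis and join local Lyapunov functions with
cut-offs. For $\beta<0$, they construct a pair of test functions for a
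criterion of Wonham \cite{Won}. To pass from return times to invariant
measures, and for uniqueness when $\gamma_2+\gamma_3>0$, they use
hypoellipticity, geometric control, and the recurrence theory of
degenerate diffusions.

This strategy was carried over to the Lorenz--Stenflo model in \cite{ZZ}.
A different route to existence for a closely related class of partially
damped equations was developed by Bedrossian and Liss \cite{BL}; see also
\cite{BBCL}. It avoids gluing, and rests instead on time-averaged
coercivity estimates, obtained by approximating high-energy trajectories
near the undamped set. Those results are far more general than ours, which
exploit the particular form of \eqref{eq:lor}.

\subsection*{Statement of the Main Results}
We write $X_t=(x_t,y_t,z_t)$ for the solution, $\PP_p$ and $\E_p$ for
probability and expectation when $X_0=p$, and
$\xi_\KK=\inf\{t\ge0:X_t\in\KK\}$.

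\begin{Theorem}\label{thm:main}
For every $\beta\le0$ the system \eqref{eq:lor} is nonexplosive, and the
following hold.
\begin{itemize}
\item[(i)] For $\beta=0$ and $\gamma_1>0$, there is exactly one invariant
probability measure.
\item[(ii)] For $\beta=0$ and $\gamma_1=0$, there is no invariant
probability measure.
\item[(iii)] For $\beta<0$ and every compact $\KK\subset\RR^3$, there is
$p\notin\KK$ with $\PP_p\{\xi_\KK=\infty\}>0$, and hence
$\E_p\xi_\KK=\infty$. If also $\gamma_2+\gamma_3>0$, there is no
invariant probability measure.
\end{itemize}
\end{Theorem}

\begin{Remark}
This is the main theorem of \cite{FGH}, with two improvements in
\emph{(iii)}: there the conclusion is only $\E_p\xi_\KK=\infty$, and
non-existence is asserted under the further hypothesis $\gamma_1>0$. The
condition $\gamma_2+\gamma_3>0$ cannot simply be dropped, since
$N(0,\gamma_1/\sigma)\times\delta_0\times\delta_\rho$ is invariant
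whenever $\gamma_2=\gamma_3=\beta\rho=0$.
\end{Remark}

\subsection*{Overview of the Analysis}
The generator of \eqref{eq:lor} is
\[
\LL=\sigma(y-x)\partial_x+[x(\rho-z)-y]\partial_y+[xy-\beta z]\partial_z
+\gamma_1\partial_x^2+\gamma_2\partial_y^2+\gamma_3\partial_z^2 .
\]
For existence in (i) we put $w=z-\rho$ and use the function
\begin{equation}\label{eq:V}
V=\underbrace{x^2+y^2+(w-\sigma)^2}_{H}
+\underbrace{\frac{\cos kx}{k}}_{\varphi}
+\underbrace{\gamma_1k\,y\,\frac{1-\cos kx}{x}\,\frac{w}{R^2+w^2}}_{\psi},
\end{equation}
with $k$ large and then $R$ large. The energy $H$ is the one used in
\cite{FGH}, and $\varphi,\psi$ play the roles of the two local correctors
found there, which are built from $-x^2$ and $y/(xw)$. The new point is
that the cosine makes both correctors smooth and of slow growth, so that
they can be added to $H$ everywhere.

For uniqueness we use asymptotic coupling, as developed for stochastic
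PDEs in \cite{EMS,Hai,GMR}. The coupling is the synchronization scheme of
Pecora and Carroll \cite{PC}, in which a second solution is made to share
the coordinate $x$ with the first. Even for $\beta=0$, the cost of doing
so is bounded by the energy dissipated in the difference of the solutions.

For (ii) and (iii) we take from \cite{FGH} the function $M=2\sigma z-x^2$.
With $b=-\beta\ge0$, It\^o's formula reads
\begin{equation}\label{eq:M}
dM=\bigl[bM+(2\sigma+b)x^2-2\gamma_1\bigr]dt
-2x\sqrt{2\gamma_1}\,dB_1+2\sigma\sqrt{2\gamma_3}\,dB_3 .
\end{equation}
Part (ii) can be read off this identity path by path. For (iii), we note
that the drift dominates the rate of quadratic variation where $M$ is
large, so the classical exponential bound for ruin probabilities applies.

\subsection*{Organization}
Section~\ref{sec:tools} collects the general facts we need.
Section~\ref{sec:unique} proves nonexplosion and the uniqueness in (i),
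and Section~\ref{sec:exist} proves the existence in (i). Parts (ii) and
(iii) are proved in Sections~\ref{sec:ii} and~\ref{sec:iii}.

\section{Methodological Tools: Time Averages and Changes of Drift}
\label{sec:tools}

In this section $X_t$ is a nonexplosive diffusion on $\RR^3$ with
generator $\LL$, whose semigroup $\Pt_t$ is Feller, meaning that it
preserves bounded continuous functions. We write $\mu(f)=\int f\,d\mu$.

Besides It\^o's formula, Girsanov's theorem and the full support of Wiener
measure, we use two textbook facts from ergodic theory \cite{DZ,Kal}.
First, every invariant probability measure is a mixture of ergodic ones.
Second, if $\mu$ is ergodic, $X_0$ has law $\mu$ and $f$ is bounded and
measurable, then
\begin{equation}\label{eq:birk}
\lim_{T\to\infty}\frac1T\int_0^Tf(X_t)\,dt=\mu(f)\quad\text{almost surely}.
\end{equation}
The next two lemmas are also standard; compare \cite{MT} and \cite{GMR}.
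We include their proofs.

\begin{Lemma}\label{lem:KB}
Suppose that $V\in C^2(\RR^3)$ is bounded below and
$\LL V\le-1+d\,\mathbf 1_\KK$ for some $d>0$ and compact $\KK$. Then an
invariant probability measure exists.
\end{Lemma}

\begin{proof}
Fix $p$ and let $\mu_T=\frac1T\int_0^T\Pt_t(p,\cdot)\,dt$. It\^o's
formula, stopped on leaving large balls, gives
$\inf V\le V(p)-T+dT\mu_T(\KK)$. Hence a vague limit $\mu$ of $\mu_T$,
along some sequence $T_n\to\infty$, satisfies $\mu(\KK)\ge1/d$. If
$0\le f\in C_c(\RR^3)$, then $\Pt_sf$ is continuous and nonnegative, and
$|\mu_T(\Pt_sf)-\mu_T(f)|\le2s\|f\|_\infty/T$. Therefore
\[
\mu(\Pt_sf)\le\liminf_{n\to\infty}\mu_{T_n}(\Pt_sf)=\mu(f).
\]
So $\mu\Pt_s\le\mu$. The two measures have the same finite mass and are
thus equal. It remains to normalize $\mu$.
\end{proof}

\begin{Lemma}\label{lem:gir}
Let $u$ be a progressively measurable $\RR^3$-valued process with
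$\int_0^\infty|u_t|^2dt<\infty$ almost surely. Then the law of
$\tilde B=B+\int_0^\cdot u_t\,dt$ on $C([0,\infty);\RR^3)$ is absolutely
continuous with respect to Wiener measure.
\end{Lemma}

\begin{proof}
Let $T_n=\inf\{t:\int_0^t|u_s|^2ds\ge n\}$. By Novikov's criterion and
Girsanov's theorem, $B+\int_0^{\cdot\wedge T_n}u_t\,dt$ is a Brownian
motion on $[0,\infty)$ under a measure equivalent to $\PP$. For a Wiener
null set $N$ it follows that
$\PP\{\tilde B\in N\}\le\PP\{T_n<\infty\}$, which tends to $0$.
\end{proof}

\section{Global Solutions and Uniqueness of the Steady State}
\label{sec:unique}

Let $F$ be the drift of \eqref{eq:lor} and
$G=\operatorname{diag}(\sqrt{2\gamma_1},\sqrt{2\gamma_2},\sqrt{2\gamma_3})$.
Since the noise is additive, the system can be solved one path at a time.

\begin{Proposition}\label{prop:flow}
For each $p\in\RR^3$ and each continuous $W:[0,\infty)\to\RR^3$ with
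$W(0)=0$, the equation $X_t=p+\int_0^tF(X_s)\,ds+W(t)$ has a unique global
solution $X=\Phi(p,W)$. The map $\Phi$ is continuous for locally uniform
convergence of paths. In particular, the solution $\Phi(p,GB)$ of
\eqref{eq:lor} is nonexplosive and its semigroup is Feller.
\end{Proposition}

\begin{proof}
The function $v=X-W$ must solve the ODE $\dot v=F(v+W)$, which has a
unique local solution. The drift $F$ is a linear map plus
$Q(x,y,z)=(0,-xz,xy)$, and $v\cdot Q(v)=0$. Hence
\[
\frac{d}{dt}|v|^2=2v\cdot\bigl[F(v+W)-Q(v)\bigr]\le C(1+|W|^2)(1+|v|^2).
\]
By Gr\"onwall's inequality the solution is global, and is bounded on
$[0,T]$ in terms of $T$, $|p|$ and $\sup_{[0,T]}|W|$. As $F$ is Lipschitz
on bounded sets, Gr\"onwall's inequality also gives the continuity of
$\Phi$. The Feller property follows by dominated convergence.
\end{proof}

\begin{Proposition}\label{prop:unique}
If $\beta=0$ and $\gamma_1>0$, then \eqref{eq:lor} has at most one
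invariant probability measure.
\end{Proposition}

\begin{proof}
It suffices to show that $\mu(f)=\nu(f)$ for any two ergodic invariant
probability measures $\mu,\nu$ and any bounded Lipschitz $f$. By
\eqref{eq:birk} we may fix a point
$\tilde p=(\tilde x_0,\tilde y_0,\tilde z_0)$ such that the time averages
of $f$ converge to $\nu(f)$, $\PP_{\tilde p}$-almost surely. Let $X$ be a
stationary solution whose initial value has law $\mu$ and is independent
of $B$.

\smallskip
\textbf{Step 1: the coupling.} Set
\[
\tilde x_t=x_t+a_t,\qquad a_t=(\tilde x_0-x_0)\max\{1-t,0\}.
\]
Let $(\tilde y,\tilde z)$ start from $(\tilde y_0,\tilde z_0)$ and solve
the last two equations of \eqref{eq:lor}, with $\tilde x$ in place of $x$
and the same $B_2,B_3$. These equations are linear, so the solution is
global and adapted. Put $(\eta,\zeta)=(\tilde y-y,\tilde z-z)$. Then
$\tilde X=(\tilde x,\tilde y,\tilde z)$ equals $\Phi(\tilde p,G\tilde B)$,
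where
\[
\tilde B=B+\int_0^\cdot u_t\,dt,\qquad
u=\Bigl(\frac{\dot a+\sigma a-\sigma\eta}{\sqrt{2\gamma_1}},\,0,\,0\Bigr).
\]
For $t\ge1$ we have $\tilde x=x$, and so
\begin{equation}\label{eq:diff}
\dot\eta=-x\zeta-\eta,\qquad\dot\zeta=x\eta,\qquad
\frac{d}{dt}(\eta^2+\zeta^2)=-2\eta^2 .
\end{equation}
Thus $\int_1^\infty\eta^2dt<\infty$. Since $u$ is pathwise bounded on
$[0,1]$, Lemma~\ref{lem:gir} applies. Consequently, the time averages of
$f(\tilde X_t)$ converge to $\nu(f)$ almost surely.

\smallskip
\textbf{Step 2: synchronization.} For $n\ge1$, let $S_n$ be the solution
operator of the linear system \eqref{eq:diff} from time $n$ to time $n+1$.
Its Euclidean norm satisfies $\|S_n\|\le1$. If $\|S_n\|=1$, some nonzero
solution has $\eta\equiv0$ on $[n,n+1]$. Then $\zeta$ is a nonzero
constant and $x\zeta\equiv0$, so $x\equiv0$ on this interval. This has
probability zero, because the quadratic variation of $x$ there is
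$2\gamma_1>0$. Hence $\|S_n\|<1$ almost surely.

By stationarity the variables $\|S_n\|$ all have the same law, so Fatou's
lemma gives, for each $r<1$,
\[
\PP\Bigl\{\prod_{n\ge1}\|S_n\|>0\Bigr\}\le\PP\{\|S_n\|\to1\}
\le\PP\{\|S_1\|>r\}.
\]
Letting $r\uparrow1$, we see that the product vanishes almost surely. As
$\eta^2+\zeta^2$ is nonincreasing for $t\ge1$, it follows that
$|\tilde X_t-X_t|\to0$. The time averages of $f(\tilde X_t)$ and $f(X_t)$
therefore have the same limit, that is, $\nu(f)=\mu(f)$.
\end{proof}

\section{Existence of a Steady State without Vertical Damping}
\label{sec:exist}

Together with Lemma~\ref{lem:KB} and Proposition~\ref{prop:unique}, the
following result proves Theorem~\ref{thm:main}~(i).

\begin{Proposition}\label{prop:lyap}
Let $\beta=0$ and $\gamma_1>0$. For suitable $k,R\ge1$, the function $V$
in \eqref{eq:V} is smooth and bounded below, and
$\LL V\le-1+2\gamma_1k\,\mathbf 1_\KK$ for a compact set $\KK$.
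\end{Proposition}

\subsection{Choice of the Correctors}
In the variables $(x,y,w)$, with $w=z-\rho$,
\[
\LL=\sigma(y-x)\partial_x-(xw+y)\partial_y+xy\,\partial_w
+\gamma_1\partial_x^2+\gamma_2\partial_y^2+\gamma_3\partial_w^2 ,
\]
and direct computation gives
\begin{equation}\label{eq:LH}
\LL H=-2\sigma x^2-2y^2+2\gamma,\qquad
\LL\varphi=-\sigma(y-x)\sin kx-\gamma_1k\cos kx .
\end{equation}
We need to beat the constant $2\gamma$ when $(x,y)$ is bounded and $|w|$
is large. At $x=0$ the term $-\gamma_1k\cos kx$ does this. It differs from
the constant $-\gamma_1k$ by $\gamma_1k(1-\cos kx)$, which is divisible by
$x$ and can therefore be cancelled by the large transport term
$-xw\,\partial_y$. This dictates $\psi$, in which $w/(R^2+w^2)$ is a
smooth substitute for $1/w$.

\subsection{The Drift Bound}

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Write $\psi=\gamma_1k\,y\,q(x)g(w)$, where
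\[
q(x)=\frac{1-\cos kx}{x}=\int_0^k\sin(sx)\,ds,\qquad
g(w)=\frac{w}{R^2+w^2}.
\]
The function $q$ is smooth, and $q,q',q''$ and $xq$ are bounded by
constants depending only on $k$. By scaling, $|g|+|g'|+|g''|\le C/R$ for
$R\ge1$, with $C$ absolute. In particular $V$ is smooth, and it is bounded
below because $|\varphi|\le1$ and $|\psi|$ is at most a constant times
$|y|$. Next,
\[
\LL(yqg)=-(xq)(wg)+\bigl[\sigma(y-x)y\,q'+\gamma_1y\,q''-yq\bigr]g
+y^2(xq)\,g'+\gamma_3\,yq\,g''.
\]
Every term after the first is at most quadratic in $(x,y)$, up to bounded
factors, and contains one of $g,g',g''$. Since $wg=1-R^2/(R^2+w^2)$ and
$0\le xq\le2$, we get
\[
\LL\psi\le-\gamma_1k(1-\cos kx)+\frac{2\gamma_1kR^2}{R^2+w^2}
+\frac{C_k}{R}(1+\sigma x^2+y^2),
\]
where $C_k$ does not depend on $R$. On adding \eqref{eq:LH}, the cosines
cancel:
\[
\LL V\le-2\sigma x^2-2y^2+\bigl(2\gamma+\sigma|y-x|-\gamma_1k\bigr)
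+\frac{C_k}{R}(1+\sigma x^2+y^2)+\frac{2\gamma_1kR^2}{R^2+w^2}.
\]
Fix $k\ge1$ so large that
$2\gamma+\sigma|y-x|-\gamma_1k\le\sigma x^2+y^2-2$ for all $x,y$. Then
fix $R\ge\max\{1,2C_k\}$. We obtain
\[
\LL V\le-1-\frac{1+\sigma x^2+y^2}{2}+\frac{2\gamma_1kR^2}{R^2+w^2}.
\]
The right side is at most $-1+2\gamma_1k$ everywhere, and at most $-1$
outside the compact set
$\KK=\{(1+\sigma x^2+y^2)(R^2+w^2)\le4\gamma_1kR^2\}$.
\end{proof}

\section{Loss of Steady States without Convective Noise}\label{sec:ii}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $\beta=\gamma_1=0$ and suppose that $X$ is a stationary solution. By
\eqref{eq:M},
\begin{equation}\label{eq:M0}
M(X_t)-M(X_0)=2\sigma\int_0^tx_s^2\,ds+2\sigma\sqrt{2\gamma_3}\,B_3(t).
\end{equation}
Divide by $\sqrt t$ and let $t\to\infty$. The left side tends to zero in
probability, since the law of $M(X_t)$ does not depend on $t$. The right
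side is bounded below by a centered Gaussian variable of variance
$8\sigma^2\gamma_3$. Hence $\gamma_3=0$.

Now \eqref{eq:M0} gives $M(X_1)\ge M(X_0)$. These variables have the same
law, so they are almost surely equal, as one sees by comparing the
expectations of their arctangents. Thus $x\equiv0$ on $[0,1]$. The first
equation of \eqref{eq:lor} then forces $y\equiv0$ on $[0,1]$, and the
second forces $\gamma_2=0$. This contradicts $\gamma>0$.
\end{proof}

\section{Escape to Infinity under a Linear Instability}\label{sec:iii}

Here $b=-\beta>0$. We show that $M$ has a positive chance of never
returning from high levels, and that it can reach those levels from any
point. Set
\[
\lambda=\frac{\sigma}{1+2\gamma_1},\qquad
m_0=\frac{2\gamma_1+4\lambda\sigma^2\gamma_3}{b},\qquad
\tau_m=\inf\{t\ge0:M(X_t)\le m\}.
\]

\begin{Lemma}\label{lem:escape}
If $M(p)>m\ge m_0$, then
$\PP_p\{\tau_m<\infty\}\le e^{-\lambda(M(p)-m)}<1$.
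\end{Lemma}

\begin{proof}
By \eqref{eq:M} and $4\lambda\gamma_1\le2\sigma$, on the set
$\{M\ge m_0\}$ we have
\[
\LL e^{-\lambda M}=-\lambda e^{-\lambda M}
\bigl[b(M-m_0)+(2\sigma+b-4\lambda\gamma_1)x^2\bigr]\le0 .
\]
So $e^{-\lambda M(X_{t\wedge\tau_m})}$ is a bounded supermartingale, and
$e^{-\lambda m}\,\PP_p\{\tau_m\le t\}\le e^{-\lambda M(p)}$ for all $t$.
\end{proof}

\begin{Lemma}\label{lem:reach}
If $\gamma_2+\gamma_3>0$, then $\PP_p\{M(X_1)>m\}>0$ for all
$p\in\RR^3$ and $m\in\RR$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:flow}, the paths $W$ for which $X=\Phi(p,W)$
satisfies $M(X_1)>m$ form an open set. The support of the law of $GB$
consists of all $W$ such that $W_i\equiv0$ whenever $\gamma_i=0$. It
therefore suffices to find one such $W$ in this open set. For smooth $W$
with $W_1\equiv0$, the chain rule gives
$\dot M=bM+(2\sigma+b)x^2+2\sigma\dot W_3$, and so
\begin{equation}\label{eq:control}
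M(X_1)=e^bM(p)+\int_0^1e^{b(1-t)}
\bigl[(2\sigma+b)x_t^2+2\sigma\dot W_3(t)\bigr]dt .
\end{equation}
If $\gamma_3>0$, take $W(t)=(0,0,nt)$. If $\gamma_2>0$, write
$p=(x_0,y_0,z_0)$ and prescribe
\[
x_t=x_0+\sigma(y_0-x_0)t+nt^2,\qquad y_t=x_t+\dot x_t/\sigma .
\]
Let $z$ solve $\dot z=xy+bz$ from $z_0$, and take $W=(0,W_2,0)$ with
$\dot W_2=\dot y-x(\rho-z)+y$, so that $(x,y,z)=\Phi(p,W)$. In both cases
the right side of \eqref{eq:control} tends to $+\infty$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Given a compact set $\KK$, choose $m\ge m_0$ with $\KK\subset\{M\le m\}$,
and a point $p$ with $M(p)>m$. Then $p\notin\KK$ and $\xi_\KK\ge\tau_m$,
so $\PP_p\{\xi_\KK=\infty\}>0$ by Lemma~\ref{lem:escape}.

Now let $\gamma_2+\gamma_3>0$, and suppose that an invariant probability
measure exists. Then there is an ergodic one, $\mu$. Choose $m\ge m_0$
with $\mu\{M\le m\}>0$. By \eqref{eq:birk}, $\PP_p\{\tau_m<\infty\}=1$ for
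$\mu$-almost every $p$, so Lemma~\ref{lem:escape} forces $\mu\{M>m\}=0$.
But invariance and Lemma~\ref{lem:reach} give
\[
\mu\{M>m\}=\int\PP_p\{M(X_1)>m\}\,\mu(dp)>0,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{BBCL24}
\footnotesize

\bibitem[BBCL24]{BBCL} J. Bedrossian, A. Blumenthal, K. Callis and
K. Liss, \emph{Existence of stationary measures for partially damped SDEs
with generic, Euler-type nonlinearities}, arXiv:2407.16592.

\bibitem[BL22]{BL} J. Bedrossian and K. Liss, \emph{Stationary measures
for stochastic differential equations with degenerate damping},
arXiv:2206.02240.

\bibitem[CZH21]{CZH} M. Coti Zelati and M. Hairer, \emph{A noise-induced
transition in the Lorenz system}, Comm. Math. Phys. 383 (2021);
arXiv:2004.12815.

\bibitem[DZ96]{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for
Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem[EMS01]{EMS} W. E, J. C. Mattingly and Ya. Sinai, \emph{Gibbsian
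dynamics and ergodicity for the stochastically forced Navier--Stokes
equation}, Comm. Math. Phys. 224 (2001), 83--106.

\bibitem[FGH21]{FGH} J. F\"oldes, N. E. Glatt-Holtz and D. P. Herzog,
\emph{Sensitivity of steady states in a degenerately-damped stochastic
Lorenz system}, Stoch. Dyn. 21 (2021); arXiv:2009.08429.

\bibitem[GMR17]{GMR} N. Glatt-Holtz, J. C. Mattingly and G. Richards,
\emph{On unique ergodicity in nonlinear stochastic partial differential
equations}, J. Stat. Phys. 166 (2017), 618--649.

\bibitem[Hai02]{Hai} M. Hairer, \emph{Exponential mixing properties of
stochastic PDEs through asymptotic coupling}, Probab. Theory Related
Fields 124 (2002), 345--380.

\bibitem[Kal02]{Kal} O. Kallenberg, \emph{Foundations of Modern
Probability}, 2nd ed., Springer, 2002.

\bibitem[Lor63]{Lor} E. N. Lorenz, \emph{Deterministic nonperiodic flow},
J. Atmos. Sci. 20 (1963), 130--141.

\bibitem[MT93]{MT} S. P. Meyn and R. L. Tweedie, \emph{Stability of
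Markovian processes III: Foster--Lyapunov criteria for continuous-time
processes}, Adv. Appl. Probab. 25 (1993), 518--548.

\bibitem[PC90]{PC} L. M. Pecora and T. L. Carroll, \emph{Synchronization
in chaotic systems}, Phys. Rev. Lett. 64 (1990), 821--824.

\bibitem[Won66]{Won} W. M. Wonham, \emph{Liapunov criteria for weak
stochastic stability}, J. Differential Equations 2 (1966), 195--207.

\bibitem[ZZ23]{ZZ} L. Zhou and C. Zeng, \emph{Dynamics of a degenerately
damped stochastic Lorenz--Stenflo system}, J. Nonlinear Model. Anal. 5
(2023), 471--493.

\end{thebibliography}

\end{document}
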